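\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\As{{\cal A}}\def\Bs{{\cal B}}\def\Ds{{\cal D}}\def\Es{{\cal E}}
\def\Fs{{\cal F}}\def\Gs{{\cal G}}\def\Hs{{\cal H}}\def\Ms{{\cal M}}
\def\Os{{\cal O}}\def\Ps{{\cal P}}\def\Rs{{\cal R}}\def\Vs{{\cal V}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\bF{{\mathbf F}}\def\bG{{\mathbf G}}\def\bp{{\mathbf p}}
\def\Pid{{\Ps_+^\uparrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Point--Localized Observables and Relative Commutants\\
in the Nonlocal Scalar Fermi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the nonlocal scalar Fermi field in spacetime dimension $d\geq3$, in which Buchholz and Summers found observables localized in infinitely extended strings and branes. We show that their algebras are generated by a local net on arbitrarily small bounded regions. This net is covariant under the stabilizer of a null direction, a maximal subgroup of the Poincar\'e group, and full covariance is impossible. We also give a necessary and sufficient geometric condition for the existence of observables localized by arbitrary families of wedges, whenever the localization region has interior points. For two wedges, we decide in every relative position whether the relative commutant is trivial.
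\end{abstract}

\section{Introduction}

Nonlocal fields can be useful in the construction of local quantum field theories. One generates algebras for wedge regions from simple nonlocal operators and then looks for better localized observables in their relative commutants \cite{Sch,BuLe,Le}. The method has mostly been successful in two spacetime dimensions. In higher dimensions wedges come in many directions, and little is known about which relative commutants are nontrivial. The basic test case is the massive scalar field quantized with Fermi statistics \cite{Jo}.

Let $\Rs(W)$ be the algebra generated by this field in a wedge $W$, and let $W'$ be the opposite wedge. Buchholz and Summers \cite{BS} proved that $\Rs(W_1)\cap\Rs(W_2)'$ is nontrivial if $\overline{W_2}\subset W_1$, and that for the translates of a fixed wedge these algebras form a local net $\As_0$. In $d=2$ the localization regions $W_1\cap W_2'$ are double cones. In $d\geq3$ they are infinitely extended in $d-2$ directions, and the algebras generate from the vacuum the space $\Hs_e$ of states with even particle number. The model has since been deformed \cite{Al} and placed in the general theory of twisted Araki--Woods algebras \cite{CL}. To our knowledge, however, these have remained the best localization results for $d\geq3$.

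We improve them in two ways. First, we admit arbitrary families of wedges $\Fs$ and $\Gs$ and ask for operators which belong to $\Rs(W)$ for all $W\in\Fs$ and commute with $\Rs(W)$ for all $W\in\Gs$. Provided the corresponding region has interior points, there are exactly two situations in which nontrivial operators of this kind exist. Either the wedges have a null generator in common, or their null generators lie in a certain order on one circle of the celestial sphere. In both cases the operators generate all of $\Hs_e$ (Theorem \ref{main}). Second, the strings and branes can be resolved into points: in every dimension, $\As_0$ is the restriction of an additive local net on all open regions, each of whose algebras generates $\Hs_e$ (Theorem \ref{net}).

In the next section we recall the model and reduce the problem to the one--particle space. The obstructions to localization are found in Section 3, and Section 4 shows that there are no others. In Section 5 we remove, for pairs of wedges, the assumption on interior points. The local net is constructed in Section 6, where we also prove that its covariance group cannot be enlarged. The last section contains some comments.

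\section{The model}

Throughout, $d\geq3$ and $m>0$, and $x\cdot y$ is the Minkowski product with signature $(+,-,\dots,-)$. Let $M$ be the positive mass shell, $\Hs_1=L^2(M,d\bp/p_0)$, and $\Hs$ the antisymmetric Fock space over $\Hs_1$. We denote the vacuum by $\Omega$ and the scalar representation of the Poincar\'e group $\Pid$ by $U$. With $N$ the particle number, we put $Z=(-1)^N$ and $X^Z=ZXZ$, and call $X$ even or odd if $X^Z=\pm X$.

For $\xi\in\Hs_1$ let $\phi(\xi)=\phi_+(\xi)+\phi_-(\xi)$ be the sum of the creation and annihilation operators, so that
$$\{\phi(\xi),\phi(\eta)\}=2\re\langle\xi|\eta\rangle\cdot1 .$$
Given a closed real subspace $K\subset\Hs_1$, let $K^\perp$ be its orthogonal complement with respect to $\re\langle\cdot|\cdot\rangle$, let $\Rs(K)=\{\phi(\xi):\xi\in K\}''$, and let $\Rs_e(K)$ be the even part of this algebra. It is nontrivial if and only if $\dim K\geq2$. By induction on the particle number, $\Rs_e(K)\Omega$ is dense in $\Hs_e$ if $K+iK$ is dense in $\Hs_1$.

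Test functions will be real, smooth and compactly supported, and $|f\rangle\in\Hs_1$ is the function $p\mapsto\int dx\,f(x)e^{ip\cdot x}$. For open $\Os\subset\RR^d$, let $K(\Os)$ be the closure of the set of all $|f\rangle$ with $f$ supported in $\Os$. The net of the model is $\Rs(\Os)=\Rs(K(\Os))$. The reflections $x_2\mapsto-x_2$ and $x_0\mapsto-x_0$ act geometrically on the spaces $K(\Os)$, by a unitary and an antiunitary operator respectively.

Wedges are the Poincar\'e transforms of $W_R=\{x:x_1>|x_0|\}$, and $W_L=W_R'$. On $M$ we use the coordinates
$$e^\theta=p_0-p_1,\qquad q=(p_2,\dots,p_{d-1}),$$
in which the measure is $d\theta\,dq$. We shall use the following known results.

\medskip\noindent
(A) \emph{Twisted duality} \cite{Ar,Fo}. For every closed real subspace $K$ one has $\Rs(K)'=\{\phi(\eta)Z:\eta\in K^\perp\}''$.

\medskip\noindent
(B) \emph{Modular structure} \cite{BiWi,BGL}. For every wedge, $K(W)^\perp=iK(W')$. Moreover, $K(W)$ lies in the domain of $\Delta_W^{1/2}$, the analytic continuation of the boosts of $W$ to rapidity $i\pi$. The domain of $\Delta_{W_R}^{1/2}$ in $\Hs_1$ is the Hardy space $H^2$ of the strip $0<\im\theta<\pi$ with values in $L^2(dq)$, and $K(W_R)$ consists of those of its elements for which
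\begin{equation}\label{bw}
\xi(\theta+i\pi,q)=\overline{\xi(\theta,-q)},\qquad\theta\in\RR .
\end{equation}
For $W_L$ the same holds with the strip $-\pi<\im\theta<0$ and $\theta-i\pi$.

\medskip\noindent
(C) \emph{Reeh--Schlieder property.} A function $x\mapsto\langle\Phi,U(x)\Psi\rangle$ which vanishes on a nonempty open set vanishes identically. In particular, $K(\Os)+iK(\Os)$ is dense for every nonempty open $\Os$.

\medskip\noindent
(D) \emph{Results of Buchholz and Summers} \cite[Props.\ 4.1, 4.2, 5.1, 6.4]{BS}. The vacuum is cyclic and separating for $\Rs(W)$, and on $\Hs_1$ the Tomita operator of $\Rs(W_R)$ maps $\xi$ to $\overline{\xi(\theta+i\pi,-q)}$. For $A\in\Rs(W)$ and $B\in\Rs(W')$ one has weak locality, $\langle\Omega,AB\Omega\rangle=\langle\Omega,BA\Omega\rangle$. Furthermore, $\Rs(W)\cap\Rs(W')=\CC\cdot1$. If $\overline{W_2}\subset W_1$, the closure of $(\Rs(W_1)\cap\Rs(W_2)')\Omega$ is $\Hs_e$.

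\medskip
For arbitrary nonempty sets of wedges $\Fs,\Gs$ we define
\begin{align*}
D(\Fs,\Gs)&=\bigcap_{W\in\Fs}W\ \cap\ \bigcap_{W\in\Gs}W',\\
\As(\Fs,\Gs)&=\bigcap_{W\in\Fs}\Rs(W)\ \cap\ \bigcap_{W\in\Gs}\Rs(W)',\\
L(\Fs,\Gs)&=\bigcap_{W\in\Fs}K(W)\ \cap\ \bigcap_{W\in\Gs}K(W)^\perp .
\end{align*}
The elements of $\As(\Fs,\Gs)$ are regarded as localized in $D(\Fs,\Gs)$. The algebras of \cite{BS} correspond to $\Fs=\{W_1\}$ and $\Gs=\{W_2\}$ with $\overline{W_2}\subset W_1$.

\begin{lemma}\label{reduction}
$\As(\Fs,\Gs)=\Rs_e(L(\Fs,\Gs))$.
\end{lemma}

\begin{proof}
The algebra $\As(\Fs,\Gs)$ is stable under $X\mapsto X^Z$. By (A), it consists of the operators commuting with $\phi(\eta)Z$ and $\phi(\zeta)$ for all $\eta\in K(W_1)^\perp$, $W_1\in\Fs$, and all $\zeta\in K(W_2)$, $W_2\in\Gs$. These spaces together span a dense subspace of $L(\Fs,\Gs)^\perp$. A second application of (A) shows that the even part of $\As(\Fs,\Gs)$ is $\Rs_e(L(\Fs,\Gs))$.

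Suppose $X\neq0$ is an odd element, and fix $W_1\in\Fs$, $W_2\in\Gs$. Then $X$ anticommutes with $\phi(\eta)$ and commutes with $\phi(\zeta)$, so it anticommutes with the scalar $\{\phi(\eta),\phi(\zeta)\}$. Hence $iK(W_1')$ is orthogonal to $K(W_2)$. This means that the commutator function of the massive Klein--Gordon equation vanishes on the open set $W_2-W_1'$, which therefore contains only spacelike vectors. Thus $W_2\subset W_1$. Applying (D) to a translate of $W_2$ with closure in $W_2$, we get $X\Omega\in\Hs_e$. So $X\Omega=0$, contradicting the separating property of $\Omega$.
\end{proof}

\section{Obstructions to localization}

Let $S$ be the celestial sphere of null vectors $a$ with $a_0=1$, regarded as the unit sphere in $\RR^{d-1}$. The Lorentz group acts conformally on $S$, and it is transitive on circles and on ordered pairs of distinct points. For $d=3$ the only circle is $S$ itself. Every wedge has a unique representation
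\begin{equation}\label{wedge}
W=\{x:x\cdot a<\alpha,\ x\cdot b>\beta\},\qquad a,b\in S,\quad a\neq b .
\end{equation}
We call the ordered pair $(a,b)$ the \emph{direction} of $W$, and $a,b$ its \emph{entries}. The direction of $W'$ is $(b,a)$, and $W+ta\subset W$, $W-tb\subset W$ for $t\geq0$. The data of a wedge $W_j$ will be denoted by $a_j,b_j,\alpha_j,\beta_j$.

Directions, or wedges, \emph{share an entry} if they all have the same first entry or all have the same second entry. If $\Gamma$ is an oriented circle through the entries of $W$, then $\Gamma(W)$ denotes the open arc running from $a$ to $b$.

\medskip\noindent
\textbf{Definition} \ The pair $(\Fs,\Gs)$ is \emph{admissible} if at least one of the following conditions holds.
\begin{itemize}
\item[(i)] The wedges in $\Fs\cup\Gs$ share an entry.
\item[(ii)] The entries of all wedges in $\Fs\cup\Gs$ lie on an oriented circle $\Gamma$, and $\Gamma(W_2)\subset\Gamma(W_1)$ for all $W_1\in\Fs$, $W_2\in\Gs$.
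\end{itemize}

Note that reversing the orientation reverses all inclusions in (ii). Our aim in this section is to show that admissibility is necessary. We begin with an elementary fact about disjoint wedges; their geometry is studied in detail in \cite{TW,BDFS}.

\begin{lemma}\label{geometry}
(a) If a hyperplane in $\RR^{d-1}$ strictly separates $a_1,a_2$ from $b_1,b_2$, then $W_1\cap W_2\neq\emptyset$.

(b) If $W_1'\cap W_2=\emptyset$, then either $W_1,W_2$ share an entry, or $a_1,a_2,b_2,b_1$ are distinct points lying in this order on a circle. In either case there is an oriented circle $\Gamma$ with $\Gamma(W_2)\subset\Gamma(W_1)$. It is unique if the two directions differ.
\end{lemma}

\begin{proof}
(a) There is a vector $v\in\RR^d$ with $v\cdot a_j<0<v\cdot b_j$ for $j=1,2$. Both wedges contain $tv$ for large $t$.

(b) By (a), the possibly degenerate chords $[b_1,a_2]$ and $[a_1,b_2]$ meet. If they have a common end point, then $a_1=a_2$ or $b_1=b_2$. Otherwise they cross at an interior point, which gives the second alternative. The existence of $\Gamma$ follows. If the directions differ, there are at least three distinct entries. These fix the circle, and the inclusion, being strict, fixes its orientation.
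\end{proof}

The next lemma rests on the double cone theorem: a distributional solution of the Klein--Gordon equation which vanishes near a closed timelike segment vanishes in the open double cone spanned by that segment. This is a special case of \cite[Thm.\ 8.6.8]{Ho}; its use in field theory goes back to \cite{Bo}.

\begin{lemma}\label{exchange}
A solution of the Klein--Gordon equation which vanishes in two intersecting wedges $W_1,W_2$ also vanishes in $\{y:y\cdot a_2<\alpha_2,\ y\cdot b_1>\beta_1\}$.
\end{lemma}

\begin{proof}
Let $\Vs$ be the complement of the support of the solution, let $x\in W_1\cap W_2$, and let $y$ be in the stated set. Follow the orbit of $x$ under the boosts of $W_1$ into the past. Its product with $b_1$ tends to $\beta_1$, its product with $a_1$ tends to $-\infty$, and its component along the edge is constant. Hence it contains a point $x_-\in W_1$ in the timelike past of both $x$ and $y$. Similarly, there is a point $x_+\in W_2$ in the timelike future of both.

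Put $z_t=x+t(x_+-x)\in W_2$ for $0\leq t\leq1$. The set of $t$ for which the timelike segment $[x_-,z_t]$ lies in $\Vs$ contains $0$ and is open in $[0,1]$. It is also closed. Indeed, if $t_n\to t$, every interior point of $[x_-,z_t]$ eventually lies in the double cone spanned by $[x_-,z_{t_n}]$, and the end points lie in $\Vs$ anyway. Thus $[x_-,x_+]\subset\Vs$, and the double cone theorem gives $y\in\Vs$.
\end{proof}

\begin{prop}\label{necessary}
If $L(\Fs,\Gs)\neq\{0\}$, then $W_1'\cap W_2=\emptyset$ for all $W_1\in\Fs$, $W_2\in\Gs$, and $(\Fs,\Gs)$ is admissible.
\end{prop}

\begin{proof}
Let $0\neq\xi\in L(\Fs,\Gs)$. The distributions $f\mapsto\im\langle\xi|f\rangle$ and $f\mapsto\re\langle\xi|f\rangle$ solve the Klein--Gordon equation. Let $\Vs_1$ and $\Vs_2$ be the complements of their supports. These sets are disjoint by (C). By (B), $W'\subset\Vs_1$ for $W\in\Fs$, and $W\subset\Vs_2$ for $W\in\Gs$. This proves the first claim.

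Admissibility passes to subfamilies. So we may assume that $\Fs$ consists of all wedges with $W'\subset\Vs_1$, and $\Gs$ of all wedges with $W\subset\Vs_2$. Let $\bF,\bG$ be the corresponding sets of directions. For $F\in\bF$ and $G\in\bG$ with $F\neq G$, let $\Gamma_{F,G}$ be the oriented circle given by Lemma \ref{geometry}(b). Replacing $\xi$ by $i\xi$ interchanges the two families and passes to the opposite wedges, without changing these oriented circles. Hence each statement below also holds with the roles of $\bF$ and $\bG$ interchanged.

\medskip\noindent
\emph{Step 1. If $G_1,G_2\in\bG$ both differ from $F\in\bF$ and $\Gamma_{F,G_1}\neq\Gamma_{F,G_2}$, then $F,G_1,G_2$ share an entry.}

Identify $S$ conformally with $\RR^{d-2}\cup\{\infty\}$ so that $F=(0,\infty)$. The two oriented circles correspond to different rays $\rho_1,\rho_2$ from $0$ to $\infty$. The entries of $G_j=(a_j,b_j)$ lie on $\rho_j$, with $0\leq|a_j|<|b_j|\leq\infty$. Choose a point on each $\rho_j$ strictly between $a_j$ and $b_j$. As the rays differ, some ball has these two points on its boundary and $0$ in its interior. Its boundary is a hyperplane section of $S$ which separates $a_1,a_2$ from $b_1,b_2$.

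Lemmas \ref{geometry}(a) and \ref{exchange} now give $(a_1,b_2),(a_2,b_1)\in\bG$. By Lemma \ref{geometry}(b), each of these pairs lies on a single closed ray. So $a_1=0$ or $b_2=\infty$, and also $a_2=0$ or $b_1=\infty$. Since $G_j\neq F$, it follows that $a_1=a_2=0$ or $b_1=b_2=\infty$.

\medskip\noindent
\emph{Step 2. Any two directions in $\bF\cap\bG$ share an entry.}

Otherwise they can be written as $(0,\infty)$ and $(a,b)$, with $a,b$ on a ray and $0<|a|<|b|<\infty$. A sphere about $0$ separates $0,a$ from $b,\infty$. Lemmas \ref{geometry}(a) and \ref{exchange}, applied in $\Vs_1$ and in $\Vs_2$, give $(0,b)\in\bF$ and $(a,\infty)\in\bG$. The arcs of these two directions are not nested, contrary to Lemma \ref{geometry}(b).

\medskip\noindent
\emph{Step 3. If (i) fails, then (ii) holds.}

Directions which pairwise share an entry all share the same one. So there are two directions in $\bF\cup\bG$ which share none.

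Suppose first that they can be chosen as $F_0\in\bF$ and $G_0\in\bG$. Put $\Gamma=\Gamma_{F_0,G_0}$ and write $\leq$ for inclusion of arcs in $\Gamma$. By Step 1, all entries lie on $\Gamma$, and $G\leq F_0$, $G_0\leq F$ for all $F\in\bF$, $G\in\bG$. Assume that $G\not\leq F$ for some such pair. Then $F\neq G$, and $\Gamma_{F,G}$ is $\Gamma$ with the opposite orientation. By Step 1, either $G=F_0$ or $F,G,F_0$ share an entry. Likewise, either $F=G_0$ or $F,G,G_0$ share an entry. By Step 2, the two equalities cannot both hold. So $F$ and $G$ share exactly one entry, and in every case it is also shared by $F_0$ and by $G_0$. This contradiction proves (ii).

In the remaining case, every $F\in\bF$ shares an entry with every $G\in\bG$. By symmetry we may assume that $G_j=(a_j,b_j)\in\bG$, $j=1,2$, share none. Then $\bF\subset\{(a_1,b_2),(a_2,b_1)\}$. Each $F\in\bF$ differs from $G_1$ and $G_2$, and $\Gamma_{F,G_1}=\Gamma_{F,G_2}$ by Step 1. Any $G\in\bG$ different from $F$ shares exactly one entry with $F$, and this entry is not shared by both $G_1$ and $G_2$. Hence $\Gamma_{F,G}=\Gamma_{F,G_1}$. Finally, if $\bF$ has two elements, they share no entry, so $\Gamma_{F,G_1}$ is the same for both. This oriented circle satisfies (ii).
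\end{proof}

\section{Admissible families of localized observables}

To prove the converse, we multiply the vectors $|f\rangle$ by functions which preserve $K(W)$ for $W\in\Fs$ and map $K(W')$ into $iK(W')$ for $W\in\Gs$. A square root is used for this purpose in \cite[Lemma 6.1]{BS}, for one direction of wedges. Fractional powers involving $p_0-p_1$ also occur in Mund's localized states of anyons \cite{Mu}, and analytic multipliers of standard subspaces are studied in \cite{LW}.

Case (i) is handled by a derivative of order $1/2$ along a null direction. For $l\in S$ let
$$h_l(p)=(-i\,p\cdot l)^{1/2}=e^{-i\pi/4}\sqrt{p\cdot l},\qquad p\in M .$$

\begin{lemma}\label{half}
If $f$ is supported in $\Os$, then $h_l|f\rangle\in K(\Os+[0,\infty)l)$ and $ih_l|f\rangle\in K(\Os-[0,\infty)l)$. In particular, if $W$ has first entry $l$, then $h_l|f\rangle\in K(W)$ when $\Os\subset W$, and $h_l|f\rangle\in K(W)^\perp$ when $\Os\subset W'$.
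\end{lemma}

\begin{proof}
For $\re z\geq0$ one has $2\sqrt{\pi z}=\int_0^\infty dt\,t^{-3/2}(1-e^{-tz})$. Hence
$$(\mp i\,p\cdot l)^{1/2}|f\rangle=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,\big(1-U(\pm tl)\big)|f\rangle ,$$
where the integral converges in norm. The integrand lies in $K(\Os\pm[0,\infty)l)$, and $(i\,p\cdot l)^{1/2}=ih_l(p)$. The last statement follows from (B).
\end{proof}

For case (ii), let $\Gamma_0$ be the circle of null directions in the span of the first three coordinate axes, and let $SO_0(1,2)$ act on these coordinates. Put
$$w(p)=\frac{p_2+i\mu}{p_0-p_1},\qquad\mu=(p_0^2-p_1^2-p_2^2)^{1/2}\geq m .$$
For fixed $\mu$ this is the usual map from the hyperboloid onto the upper half plane. It intertwines $SO_0(1,2)$ with the M\"obius action of $PSL(2,\RR)$, and
\begin{equation}\label{wbound}
\frac{1+|w(p)|^2}{\im w(p)}=\frac{2p_0}{\mu}\leq\frac{2p_0}m .
\end{equation}
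Its extension to the boundary identifies $\Gamma_0$ with $\RR\cup\{\infty\}$, and the direction of $W_R$ with $(\infty,0)$. We orient $\Gamma_0$ so that $\Gamma_0(W_R)$ is the positive half line.

\begin{lemma}\label{multiplier}
Let $W$ have its entries on $\Gamma_0$. Let $g$ be holomorphic in the upper half plane with $\re g\geq0$, and suppose that it has a continuous real extension to $\Gamma_0(W)$. If $\xi\in K(W)$ and $g(w)\xi\in\Hs_1$, then $g(w)\xi\in K(W)$.
\end{lemma}

\begin{proof}
By covariance under translations and $SO_0(1,2)$, we may take $W=W_R$. By reflection, $g$ extends to $\CC\setminus(-\infty,0]$ with $g(\bar w)=\overline{g(w)}$ and $\re g\geq0$. For $\varepsilon>0$, the function $g_\varepsilon=g/(1+\varepsilon g)$ is bounded and holomorphic there and has the same symmetry.

Now $w(\theta,q)=e^{-\theta}(p_2+i\mu)$, where $\mu$ is an even function of $q$ alone. So $w$ stays in $\CC\setminus(-\infty,0]$ for $0\leq\im\theta\leq\pi$, and $w(\theta+i\pi,q)=\overline{w(\theta,-q)}$ for real $\theta$. Multiplication by $g_\varepsilon(w)$ therefore preserves the Hardy space and condition (\ref{bw}). Since $|g_\varepsilon|\leq|g|$, the vectors $g_\varepsilon(w)\xi\in K(W_R)$ converge to $g(w)\xi$ as $\varepsilon\to0$.
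\end{proof}

We can now prove our first main result. The case of two wedges with $\overline{W_2}\subset W_1$ is \cite[Prop.\ 6.4(a)]{BS}.

\begin{theorem}\label{main}
Let $d\geq3$, and let $\Fs,\Gs$ be any nonempty sets of wedges such that $D(\Fs,\Gs)$ has an interior point.

(a) If $(\Fs,\Gs)$ is admissible, then $\overline{\As(\Fs,\Gs)\Omega}=\Hs_e$.

(b) Otherwise $\As(\Fs,\Gs)=\CC\cdot1$.
\end{theorem}

\begin{proof}
Part (b) follows from Lemma \ref{reduction} and Proposition \ref{necessary}. For (a), let $\Os\subset D(\Fs,\Gs)$ be open and nonempty. We construct a polynomially bounded function $h$ on $M$, without zeros, such that
\begin{equation}\label{inL}
h|f\rangle\in L(\Fs,\Gs)\quad\text{for all $f$ supported in }\Os .
\end{equation}
If the wedges share the first entry $l$, Lemma \ref{half} shows that $h=h_l$ has this property. If they share the second entry $l$, the same lemma shows that $h=ih_l$ has it.

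In case (ii), a Lorentz transformation moves the circle to $\Gamma_0$. The reflection $x_2\mapsto-x_2$ reverses the orientation of $\Gamma_0$. Applying it if necessary, we may assume that $\Gamma_0(W_1)\subset\Gamma_0(W_2)$ for all $W_1\in\Fs$, $W_2\in\Gs$. Then the open set $E=\bigcup_{W_2\in\Gs}\Gamma_0(W_2')$ meets none of the arcs $\Gamma_0(W_1)$.

Let $\psi$ be a holomorphic function in the upper half plane whose imaginary part is $\pi/2$ times the Poisson integral of the indicator function of $E$. Put $g=e^\psi$, so that $0\leq\arg g\leq\pi/2$. The function $\im\psi$ tends to $0$ on each $\Gamma_0(W_1)$ and to $\pi/2$ on each $\Gamma_0(W_2')$. By the reflection principle, $g$ satisfies the hypotheses of Lemma \ref{multiplier} for each $W_1$, and $-ig$ satisfies them for each $W_2'$.

Since $\im g^2\geq0$, the Schwarz--Pick lemma gives $|g(w)|^2\leq C(1+|w|^2)/\im w$. Thus $h(p)=g(w(p))$ is polynomially bounded by (\ref{wbound}). Lemma \ref{multiplier} yields $h|f\rangle\in K(W_1)$ and $h|f\rangle\in iK(W_2')=K(W_2)^\perp$, which is (\ref{inL}).

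Finally, choose $f$ supported in $\Os$ with $|f\rangle\neq0$. Being real analytic, $|f\rangle$ is nonzero almost everywhere. If $\eta$ is orthogonal to the complex span of $L(\Fs,\Gs)$, then $\langle\eta|U(x)h|f\rangle$ vanishes for small $x$, and by (C) for all $x$. So $\bar\eta\,h\,|f\rangle=0$ almost everywhere, and $\eta=0$. The assertion follows from Lemma \ref{reduction}.
\end{proof}

Case (ii) already gives better localization with only two wedges. Let $r>0$, $t\neq0$, and take
$$W_1=W_R,\qquad W_2=\{x:x_1-r>|x_0\cosh t-x_2\sinh t|\}.$$
Then $W_1'\cap W_2=\emptyset$, so the pair is admissible by Lemma \ref{geometry}. The region $W_1\cap W_2'$ is the product of a tetrahedron with $\RR^{d-3}$. It is bounded for $d=3$ and a string for $d=4$.

When the same set of wedges is used on both sides, as in the definition of $\As_0$, the criterion takes a simpler form.

\begin{prop}\label{bounded}
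Let $\Es$ be a nonempty translation invariant set of wedges, and let $\Os$ be nonempty, open and bounded. The algebra
$$\bigcap_{W\in\Es,\ W\supset\Os}\Rs(W)\ \cap\bigcap_{W\in\Es,\ W'\supset\Os}\Rs(W)'$$
is nontrivial if and only if the wedges in $\Es$ share an entry.
\end{prop}

\begin{proof}
Every direction occurring in $\Es$ occurs in both families. So (ii) can hold only if there is a single direction, and then (i) holds as well. Now apply Theorem \ref{main}.
\end{proof}

\section{Pairs of wedges in arbitrary position}

Let $L(W_1,W_2)=K(W_1)\cap K(W_2)^\perp$. The preceding results leave open the pairs for which both $W_1'\cap W_2$ and $W_1\cap W_2'$ are empty. There are three kinds of such pairs, which we treat in turn. The first lemma is a fermionic counterpart of the null plane decomposition in \cite{MTW}.

\begin{lemma}\label{horizon}
Suppose that $(a_1,\alpha_1)=(a_2,\alpha_2)$ or $(b_1,\beta_1)=(b_2,\beta_2)$. Then $L(W_1,W_2)$ is infinite dimensional if $\overline{W_1}\cap\overline{W_2'}$ has dimension $d-1$, and it is zero otherwise.
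\end{lemma}

\begin{proof}
Using time reflection and covariance, we may assume that $a_1=a_2=l=(1,1,0,\dots,0)$ and $\alpha_1=\alpha_2=0$. The points of the null plane $\Pi=\{x:x\cdot l=0\}$ are $x=(u,u,y)$, and on it $p\cdot x=ue^\theta-qy$. For real $f\in L^2(\Pi)$ put
$$(Tf)(p)=h_l(p)\int du\,dy\,f(u,y)\,e^{i(ue^\theta-qy)} .$$
With $k=e^\theta$ one has $|h_l|^2d\theta\,dq=dk\,dq$ on the half space $k>0$. By Plancherel's theorem, $T$ is a multiple of a real linear isometry onto $\Hs_1$.

Let $f$ be smooth with compact support in $\Pi\cap\{x\cdot b_j>\beta_j\}$. Convolve it with an approximate identity supported in $\{x\cdot l<0,\ x\cdot b_j>0\}$. This gives test functions $f_n$ supported in $W_j$, and $h_l|f_n\rangle\to Tf$ by dominated convergence. So $Tf\in K(W_j)$ by Lemma \ref{half}. In the same way, $Tf\in K(W_j)^\perp$ if $f$ is supported in the other half of $\Pi$.

As $T$ is onto, it maps the real $L^2$--spaces of the two halves onto $K(W_j)$ and $K(W_j)^\perp$. Hence it maps the real $L^2$--space of the convex set $\overline{W_1}\cap\overline{W_2'}\subset\Pi$ onto $L(W_1,W_2)$.
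\end{proof}

\begin{lemma}\label{timelike}
If $W_2=W_R+(t,0,\dots,0)$ with $t\neq0$, then $L(W_R,W_2)=\{0\}$.
\end{lemma}

\begin{proof}
By time reflection we may take $t>0$. Let $\xi\in L(W_R,W_2)$, so that $\xi\in K(W_R)$ and $\eta=e^{-itp_0}\xi\in iK(W_L)$. Here $2p_0=e^\theta+m_\perp^2e^{-\theta}$, with $m_\perp^2=m^2+q^2$.

For almost every fixed $q$, the function $\xi$ is of class $H^2$ in the upper strip and $\eta$ is of class $H^2$ in the lower one. So $\xi$ is holomorphic in $|\im\theta|<\pi$. By (B), its boundary values, taken in $L^2_{\rm loc}$, satisfy
$$\xi(\theta+i\pi,q)=\overline{\xi(\theta,-q)}=-\xi(\theta-i\pi,q).$$
Thus $\xi(\cdot,q)$ extends to an entire function which changes sign under $\theta\mapsto\theta+2\pi i$. Its square is a holomorphic function of $k=e^\theta\neq0$.

For $\re\theta\leq\log m_\perp$ and $-\pi\leq\im\theta\leq0$ one has $|e^{itp_0}|\leq1$. So $\xi$ is square integrable over the half strip $\re\theta<\log m_\perp$, $|\im\theta|<\pi$. By the mean value inequality it is bounded as $\re\theta\to-\infty$, and the singularity of $\xi^2$ at $k=0$ is removable. On the line $\im\theta=-\pi/2$ the function $\eta$ is bounded, while $e^{itp_0}$ decreases faster than any power of $k$ as $k\to0$. Hence $\xi^2$ has a zero of infinite order, and $\xi=0$.
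\end{proof}

\begin{lemma}\label{touching}
Suppose that $a_1,a_2,b_2,b_1$ are distinct points lying in this order on a circle, and that the edges of $W_1$ and $W_2$ meet. Then $L(W_1,W_2)=\{0\}$.
\end{lemma}

\begin{proof}
We may assume that both edges contain the origin, that the circle is $\Gamma_0$, and, after a reflection, that $\Gamma_0(W_2)\subset\Gamma_0(W_1)$. The boosts of both wedges then belong to $SO_0(1,2)$. The arcs $\Gamma_0(W_1)$ and $\Gamma_0(W_2')$ cover $\Gamma_0$, and their intersection has two components. By (B), it suffices to show that the domains of $\Delta_{W_1}^{1/2}$ and $\Delta_{W_2'}^{1/2}$ in $\Hs_1$ have only $0$ in common.

As a representation of $SO_0(1,2)$, the space $\Hs_1$ is a multiple of $L^2$ of the hyperbolic plane. It is therefore a direct integral of spherical principal series representations \cite{He}, and it is enough to prove the claim in each of these. They act naturally on densities $u(\vartheta)|d\vartheta|^s$ on $\Gamma_0$, where $u\in L^2$ and $\re s=1/2$.

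On $\Gamma_0(W_R)$ use the coordinate $\tau=\log w$ and write the density as $v(\tau)|d\tau|^s$. The boosts of $W_R$ translate $\tau$ at unit speed. So for a vector in the domain of $\Delta_{W_R}^{1/2}$, the function $v$ is of class $H^2$ in a strip of width $\pi$ on one definite side of the real axis. The exponential function maps this strip onto one of the two half planes bounded by $\Gamma_0$. That half plane is $SO_0(1,2)$--invariant. It therefore serves for every transform $W$ of $W_R$, with the transformed coordinate $\tau_W$.

Choose a M\"obius coordinate $\zeta$ in which the half plane is the unit disc, with $\zeta=e^{i\vartheta}$ on $\Gamma_0$. Then $d\tau_W/d\vartheta=i\zeta\,\tau_W'(\zeta)$, and $\tau_W'$ has a holomorphic logarithm in the disc. A vector in the domain of $\Delta_W^{1/2}$ therefore satisfies
$$u(\vartheta)=e^{is\vartheta}\,v_W(e^{i\vartheta})\quad\text{almost everywhere on }\Gamma_0(W).$$
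Here $\vartheta$ varies continuously along the arc, $v_W$ is holomorphic in the disc, and the boundary values are nontangential limits.

Apply this to $W_1$ and $W_2'$, choosing the same branch of $\vartheta$ on one component of the overlap. On the other component the branches differ by $2\pi$. By the Luzin--Privalov theorem \cite{Ko}, a holomorphic function with nontangential limit $0$ on a set of positive measure vanishes identically. The two components thus give $v_{W_1}=v_{W_2'}$ and $v_{W_1}=e^{\pm2\pi is}v_{W_2'}$. Since $e^{2\pi is}<0$, both functions vanish, and so does $u$.
\end{proof}

\begin{prop}\label{pairs}
Let $d\geq3$, and let $W_1,W_2$ be any two wedges. Then $\Rs(W_1)\cap\Rs(W_2)'$ is nontrivial if and only if
$$W_1'\cap W_2=\emptyset\qquad\text{and}\qquad\dim\big(\overline{W_1}\cap\overline{W_2'}\big)\geq d-1 .$$
\end{prop}

\begin{proof}
We use Lemma \ref{reduction} throughout. By Proposition \ref{necessary} we may assume $W_1'\cap W_2=\emptyset$. The pair is then admissible by Lemma \ref{geometry}, and Theorem \ref{main} settles the case $W_1\cap W_2'\neq\emptyset$. So let both intersections be empty.

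If the directions agree, then $W_2=W_1+x$ with $x$ in the span of $a_1,b_1$, and $x$ is not spacelike. If $x$ is null or zero, Lemma \ref{horizon} applies. If $x$ is timelike, then $\overline{W_1}\cap\overline{W_2'}=\emptyset$, and Lemma \ref{timelike} applies after a Poincar\'e transformation.

If $a_1=a_2$ and $b_1\neq b_2$, the three entries are linearly independent. Both intersections can then be empty only if $\alpha_1=\alpha_2$, so Lemma \ref{horizon} applies. The case $b_1=b_2$, $a_1\neq a_2$ is the same.

In the remaining case of Lemma \ref{geometry}(b), the crossing of the chords gives a spacelike vector
$$n=\lambda_1a_1-\nu_1b_1=\lambda_2a_2-\nu_2b_2,\qquad\lambda_j,\nu_j>0,$$
and $n\cdot a_j<0<n\cdot b_j$. The edges are parallel to two different hyperplanes of $\{x:x\cdot n=0\}$, which together span that space. So the origin can be chosen on the edge of $W_1$ in such a way that the edge of $W_2$ contains a point $rn$. The point $rn/2$ lies in $W_1\cap W_2'$ if $r>0$, and in $W_1'\cap W_2$ if $r<0$. Hence $r=0$, and the algebra is trivial by Lemma \ref{touching}. Moreover, $x\cdot n\leq0$ on $\overline{W_1}$ and $x\cdot n\geq0$ on $\overline{W_2'}$, with equality only on the edges. So $\overline{W_1}\cap\overline{W_2'}$ has dimension $d-3$.
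\end{proof}

\section{A local net on bounded regions}

Theorem \ref{main} produces localized operators, but it does not say that they commute at spacelike distances. We now show that those of Lemma \ref{half} do. Fix $l\in S$, and let $\Ps_l\subset\Pid$ be the subgroup of transformations whose Lorentz part fixes this point of $S$. For open $\Os$ we define
$$K_l(\Os)=\overline{\{h_l|f\rangle:\operatorname{supp}f\subset\Os\}},\qquad\Bs(\Os)=\Rs_e(K_l(\Os)).$$
Thus $\Bs(\Os)$ is generated by the even polynomials in the field $\chi(f)=\phi(h_l|f\rangle)$.

\begin{lemma}\label{chi}
(a) If $\Os_1,\Os_2$ are spacelike separated, then $K_l(\Os_1)\subset K_l(\Os_2)^\perp$.

(b) Let $W_1$ have first entry $l$, and let $W_2$ be a translate of $W_1$ with $\overline{W_2}\subset W_1$. Then
$$K_l(W_1')=K(W_1)^\perp,\qquad K_l(W_1\cap W_2')=L(W_1,W_2),\qquad K_l(W_2)=K(W_2).$$
\end{lemma}

\begin{proof}
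(a) Let $\partial_l$ be the derivative along $l$. Since $|h_l|^2=p\cdot l$ and $(p\cdot l)|g\rangle=i|\partial_lg\rangle$, one has
\begin{equation}\label{car}
\{\chi(f),\chi(g)\}=-2\im\langle f|\partial_lg\rangle\cdot1 .
\end{equation}
The right hand side is a multiple of the commutator function of the Klein--Gordon equation, smeared with $f$ and $\partial_lg$. It vanishes for spacelike separated supports.

(b) By Lemma \ref{half}, each left hand side is contained in the corresponding right hand side. The three right hand sides are mutually orthogonal. So it suffices to show that the three left hand sides together span a dense real subspace of $\Hs_1$.

Under a Lorentz transformation, $h_l$ goes into a positive multiple of the function belonging to the transformed direction. We may thus take $l=(1,1,0,\dots,0)$, $W_1=W_R$ and $W_2=W_R+(0,r,0,\dots,0)$ with $r>0$. For real Schwartz functions $f_0,f_1$ on $\RR^{d-1}$, with Fourier transforms $\tilde f_0,\tilde f_1$, consider
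$$\xi=h_l\,\big(\tilde f_0+i(p_0+p_1)\tilde f_1\big).$$
Every smooth function of compact support on $M$ has this form. To see this, write $\xi/h_l=A+ip_0B$ with $A(-\bp)=\overline{A(\bp)}$ and $B(-\bp)=\overline{B(\bp)}$, and put $\tilde f_1=B$, $\tilde f_0=A-ip_1B$.

Using $(p_0-p_1)(p_0+p_1)=m^2+q^2$ and omitting the terms which are odd in $\bp$, one finds
$$\|\xi\|^2=\int d\bp\,\big(|\tilde f_0|^2+(m^2+q^2)|\tilde f_1|^2\big).$$
This norm involves no derivative with respect to $x_1$. So $(f_0,f_1)$ can be approximated by sums of smooth data with compact support in one of the three sets $x_1<0$, $0<x_1<r$ and $x_1>r$. For such data, $\xi/h_l$ is the Fourier transform of a real distribution on the time zero plane, with compact support in $W_1'$, $W_1\cap W_2'$ or $W_2$. Convolution with an approximate identity shows that $\xi$ lies in the corresponding space $K_l$.
\end{proof}

This leads to our second main result.

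\begin{theorem}\label{net}
Let $d\geq3$ and $l\in S$.

(a) The net $\Bs$ is local and $U(\Ps_l)$--covariant, and $\Bs(\Os)\subset\Rs(\Os+[0,\infty)l)$.

(b) $\overline{\Bs(\Os)\Omega}=\Hs_e$ for every nonempty open set $\Os$.

(c) If a connected set $\Os$ is the union of open sets $\Os_i$, then $\Bs(\Os)=\bigvee_i\Bs(\Os_i)$.

(d) Let $W_1$ be any wedge with first entry $l$. Then $\Bs(W_1)=\Rs_e(K(W_1))$ and $\Bs(W_1')\subset\Rs(W_1)'$. For every translate $W_2$ of $W_1$ with $\overline{W_2}\subset W_1$,
$$\Bs(W_1\cap W_2')=\Rs(W_1)\cap\Rs(W_2)' .$$
\end{theorem}

\begin{proof}
(a) Locality follows from Lemma \ref{chi}(a). Covariance holds because the Lorentz part of an element of $\Ps_l$ multiplies $h_l$ by a positive number. The inclusion is a consequence of Lemma \ref{half}.

(b) The last paragraph of the proof of Theorem \ref{main} shows that $K_l(\Os)+iK_l(\Os)$ is dense.

(c) By a partition of unity, $\Bs(\Os)$ is generated by products $\chi(f)\chi(g)$ in which each of $f,g$ is supported in some $\Os_i$. Join the two sets by a finite chain of overlapping sets of the covering. In the successive overlaps choose test functions $f_1,\dots,f_n$ with $\chi(f_j)^2=1$. Then
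$$\chi(f)\chi(g)=\big(\chi(f)\chi(f_1)\big)\big(\chi(f_1)\chi(f_2)\big)\cdots\big(\chi(f_n)\chi(g)\big),$$
and each bracket belongs to some $\Bs(\Os_i)$.

(d) This follows from Lemma \ref{chi}(b), (A) and Lemma \ref{reduction}.
\end{proof}

Given any reference wedge, one can take $l$ to be its first entry. Then (c) and (d) say that the string and brane algebras $\As_0$ of \cite{BS} are generated by the algebras of $\Bs$ for arbitrarily small double cones. The covariance group of $\As_0$ fixes two points of $S$, whereas $\Ps_l$ fixes only one.

Since $\Pid$ acts doubly transitively on $S$, the only larger subgroup is $\Pid$ itself. We finally exclude full covariance. Here no commutation with the algebras of $\Rs$ is assumed, and localization is required only in wedges.

\begin{prop}\label{nogo}
Let $d\geq3$, and let $W\mapsto\Ms(W)\subset\Rs(W)$ be an inclusion preserving, $U(\Pid)$--covariant net of von Neumann algebras with $\Ms(W')\subset\Ms(W)'$. Then $\Ms(W)=\CC\cdot1$.
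\end{prop}

\begin{proof}
For $\eta\in\Hs_1$ put $\delta_\eta X=\phi(\eta)X-X^Z\phi(\eta)$. Then
$$\delta_\eta(XY)=(\delta_\eta X)Y+X^Z\delta_\eta Y,\quad
\delta_\eta(X^Z)=-(\delta_\eta X)^Z,\quad
(\delta_\eta X)^*=(\delta_\eta X^*)^Z .$$
Since $\delta_\eta\phi(\xi)=2\re\langle\eta|\xi\rangle\cdot1$, the map $\delta_\eta$ preserves each algebra $\Rs(K)$. Its restriction to $\Rs(K)$ depends only on the real orthogonal projection of $\eta$ to $K$.

Let $\Ds_R$ be the set of operators $\delta_{\eta_1}\cdots\delta_{\eta_n}X$ with $n$ odd, $\eta_j\in\Hs_1$ and $X\in\Ms(W_R)$. Define $\Ds_L$ in the same way. Both sets are stable under $A\mapsto(A^*)^Z$.

Take $X\in\Ms(W_R)$ and $Y\in\Ms(W_L)$. Apply to the equation $XY=YX$ an odd number of maps $\delta_\eta$ with $\eta\in K(W_L)^\perp$. This gives $AY=Y^ZA$, where $A$ is the resulting derivative of $X$. Next apply an odd number of maps $\delta_\zeta$ with $\zeta\in K(W_R)^\perp$. With $B$ the resulting derivative of $Y$, this gives
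\begin{equation}\label{anti}
A^ZB=-B^ZA .
\end{equation}
By (D), $K(W_R)\cap K(W_L)=\{0\}$. So the projection of $K(W_L)^\perp$ to $K(W_R)$ is dense, and likewise with $R$ and $L$ interchanged. Hence (\ref{anti}) holds for all $A\in\Ds_R$ and $B\in\Ds_L$.

On the other hand, weak locality gives
$$\langle\Omega,B^ZA\Omega\rangle=\langle\Omega,BA^Z\Omega\rangle=\langle\Omega,A^ZB\Omega\rangle .$$
So these numbers vanish, and $\Ds_R\Omega$ is orthogonal to $\Ds_L\Omega$. As $\Ds_L$ is stable under translations by $x\in W_L$, (C) yields $\langle A\Omega,U(x)B\Omega\rangle=0$ for all $x$.

The projection $E_1$ onto $\Hs_1$ is a spectral projection of the translations. The closed translation invariant subspaces generated by $E_1\Ds_R\Omega$ and $E_1\Ds_L\Omega$ are therefore orthogonal. They have the form $L^2(\Sigma_R)$ and $L^2(\Sigma_L)$, with subsets $\Sigma_R,\Sigma_L\subset M$ which are disjoint up to null sets.

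By covariance, $\Sigma_R$ is invariant under the boosts of $W_R$ and the rotations of $q$. It is also invariant under $q\mapsto-q$, by the formula for the Tomita operator in (D) and the stability of $\Ds_R$ under $A\mapsto(A^*)^Z$. So $\Sigma_R$ is defined by a condition on $|q|$. The rotation by $\pi$ in the $(1,2)$--plane preserves $|q|$ and maps $\Sigma_R$ onto $\Sigma_L$. Hence both sets are null, and $E_1\Ds_R\Omega=\{0\}$.

For any bounded operator $Y$ one has $2\phi_-(\eta)Y\Omega=(\delta_\eta Y+i\delta_{i\eta}Y)\Omega$. It follows that $E_1\phi_-(\eta_1)\cdots\phi_-(\eta_n)X\Omega=0$ for odd $n$ and $X\in\Ms(W_R)$. Thus $X\Omega$ has no component of positive even particle number. Since $\Omega$ is separating for $\Rs(W_R)$, the even part of every element of $\Ms(W_R)$ is a scalar.

It remains to consider an odd self-adjoint $X\in\Ms(W_R)$. For $x$ in the edge of $W_R$, the operator $XU(x)XU(x)^{-1}\in\Ms(W_R)$ is even, so it equals $\langle X\Omega,U(x)X\Omega\rangle\cdot1$. In particular $X^2=c\cdot1$, and therefore $|\langle X\Omega,U(x)X\Omega\rangle|=c$ for all these $x$. But $X\Omega$ is orthogonal to $\Omega$, so the matrix element tends to $0$ for large $x$ by the Riemann--Lebesgue lemma. Hence $X=0$.
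\end{proof}

In particular, there is no nontrivial $U(\Pid)$--covariant local net on double cones whose algebras for $\Os\subset W_R$ lie in $\Rs(W_R)$. The wedge algebras generated by such a net would contradict the proposition.

\section{Final Comments}

The infinite extension of the observables in \cite{BS} is not forced by the nonlocality of the model. What is forced is the choice of a null direction. Proposition \ref{bounded} shows that such a choice is necessary for bounded localization relative to a translation invariant set of wedges, and Theorem \ref{net} shows that it is sufficient for a local net.

There is no conflict with the spin--statistics theorem, because the anticommuting field $\chi$ is covariant only under $\Ps_l$. For $d=4$ the Lorentz part of this group is the group $SIM(2)$ of \cite{CG}. The two--point function of $\chi$, with its weight $p\cdot l$, is familiar from the light front components of the free Dirac field \cite{KS}. Local Bose fields with such noninvariant polynomial weights were studied in \cite{Yn,GY}. The point of Theorem \ref{net} is that this field lies inside the nonlocal net $\Rs$ and generates its relative commutants. It is a free field, and no claim of interaction is made.

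One degenerate case is not completely settled here. If $\Fs$ or $\Gs$ contains more than one wedge and $D(\Fs,\Gs)$ has no interior point, then admissibility and the conditions of Proposition \ref{pairs} for each pair remain necessary, but we have not given a criterion which is also sufficient.

\end{document}
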